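\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\pgl}{\mathsf{pgl}}
\newcommand{\cgl}{\mathsf{cgl}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\punct}{\mathop{\boxplus}\nolimits}
\DeclareMathOperator{\ptgl}{ptgl}
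\DeclareMathOperator{\supp}{supp}

\title{Scissors congruence and linear homeomorphisms\\ of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spaces $C_p(X)$ up to linear homeomorphism when $X$ is countable metrizable or zero-dimensional Polish, completing work begun by Baars and de~Groot. Two such function spaces are linearly homeomorphic exactly when the underlying spaces are \emph{scissors congruent}, and exactly when these have isomorphic free topological groups. The proof adapts to closed embeddings the method of finite generation that Carroy and Pequignot developed for continuous functions.
\end{abstract}

\section{Introduction}

\begin{definition}\label{def:main}
Two metrizable spaces $X$ and $Y$ are \emph{scissors congruent}, in symbols $X\sim Y$, if there is a bijection $h:X\to Y$ such that
\begin{enumerate}
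\item a subset of $X$ is relatively compact if and only if its image is relatively compact in $Y$, and
\item $X$ has a locally finite partition into locally closed sets, each of which is mapped by $h$ homeomorphically onto a locally closed subset of $Y$.
\end{enumerate}
\end{definition}

For example, the ordinals $\omega^2+1$ and $\omega+1$ are scissors congruent, since each splits into a convergent sequence with its limit and an infinite open discrete set. The countable metric fan also consists of a point and an infinite discrete set. It is not congruent to $\omega+1$, because it is not compact.

We write $C_p(X)$ for the space of continuous real functions on $X$ with the topology of pointwise convergence. We write $F(X)$ and $A(X)$ for the free and the free abelian topological group over $X$, in the sense of Markov. Let $\Z$ be the class of spaces that are either countable and metrizable, or zero-dimensional and Polish.

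\begin{maintheorem}\label{main1}
For $X$ and $Y$ in $\Z$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are scissors congruent.
\item $F(X)$ and $F(Y)$ are topologically isomorphic.
\item $A(X)$ and $A(Y)$ are topologically isomorphic.
\item $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic.
\item Each of $C_p(X)$ and $C_p(Y)$ is linearly homeomorphic to a complemented subspace of the other.
\end{enumerate}
\end{maintheorem}

The difficult case is that of $\sigma$-compact Polish spaces, which include all scattered countable metrizable spaces. For them we prove a structure theorem. It involves a family of model spaces, the \emph{generators}, obtained from the empty space by three explicit operations (Definition~\ref{def:generators}).

\begin{maintheorem}\label{main2}
Let $X$ be a $\sigma$-compact zero-dimensional Polish space. There are generators $t_1,\dots,t_m$ and closed sets $A_1,\dots,A_m$ covering $X$ such that each $A_i$ contains a closed copy of $t_i$ and embeds as a closed set in a finite sum of copies of $t_i$. If $X$ is infinite, then $X\sim t_1\oplus\dots\oplus t_m$.
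\end{maintheorem}

This normal form shows that there are few isomorphism types, whatever the size of the continuum.

\begin{maintheorem}\label{main3}
Up to linear homeomorphism, there are exactly $\aleph_1$ spaces $C_p(X)$ with $X\in\Z$. Moreover, for every sequence $(X_n)_n$ in $\Z$ there are $m<n$ such that $C_p(X_m)$ is linearly homeomorphic to a complemented subspace of $C_p(X_n)$.
\end{maintheorem}

\subsection{The context}

The subject starts with two classification theorems for countable compact spaces. Graev \cite{Gr} classified their free topological groups, and Bessaga and Pe{\l}czy\'nski \cite{BP} classified their Banach spaces of continuous functions. Baars and de~Groot took up the corresponding problem for $C_p(X)$ with $X$ zero-dimensional, separable and metrizable. They solved it for locally compact spaces \cite{BG88} and for countable spaces of scattered height at most $\omega$ \cite{BG91}. Baars \cite{Ba92} showed that, in the locally compact case, free topological groups give the same classification.

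Two extreme cases are also known. All non-scattered countable metrizable spaces have the same function space as $\Q$, and all zero-dimensional Polish spaces that are not $\sigma$-compact have the same function space as $\N^\N$. See \cite{GKM} for these results of Baars, de~Groot and Arhangel'skii.

For scattered countable spaces of larger height, the monograph \cite{BG92} and the recent paper \cite{Ba23} provide invariants, but leave the classification open. To our knowledge it has remained open since, and so has the one for $\sigma$-compact zero-dimensional Polish spaces. Recent classification results concern other classes, such as separable compact lines \cite{Ku}. Main Theorem~\ref{main1} settles both problems. In place of a list of derivatives, it gives a single topological criterion.

Our method comes from the work of Carroy and Pequignot \cite{CP} on continuous reducibility between functions. They build scattered functions by gluing and pointed gluing, and they prove criteria for these operations to give upper and lower bounds. They then use well-quasi-ordering to discard an initial segment of a decomposition and keep a regular tail, so that finitely many generators describe each function. We do not use their theorem, but Sections~\ref{sec:generators} and~\ref{sec:fg} follow this scheme.

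Several other ingredients are classical. Splitting a function space or a free group along a retract goes back at least to \cite{Gr}; see also \cite{Ok,BG92}. Absorption by an infinite sum is Pe{\l}czy\'nski's decomposition method. The boundedness of supports is due to Arhangel'skii \cite{Ar}. Looking at large atoms of representing measures is a familiar device in Banach--Stone theory, as in \cite{Ja}. Our requirement that generators be built from directed families is close to Laver's hereditarily increasing order types \cite{La73}.

\subsection{The strategy}

The implications from (1) to (5) in Main Theorem~\ref{main1} hold for all zero-dimensional separable metrizable spaces, and are proved in Section~\ref{sec:prelim}. For the converse it suffices to show that (5) implies $X\oplus Y\sim X$ for infinite $X$, since symmetry then gives $X\sim Y$.

A linear map does not assign a point of $X$ to each point of $Y$, but only a finitely supported measure. In Section~\ref{sec:linear} we cut $Y$ along level sets of finitely many semicontinuous functions, locally. On each part, the measures yield a \emph{closed} relation with $X$ that respects relative compactness and has finite fibres over $X$. We call such a relation a correspondence.

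It remains to replace a correspondence by an embedding. Section~\ref{sec:corr} shows that this is possible when the target is a generator, and this is where directedness is used. Section~\ref{sec:fg} shows that finitely many generators account for all of $X$, and this is where well-quasi-ordering is used. As $X$ absorbs everything that embeds in one of its generators, it absorbs $Y$.

\section{Preliminaries on cutting and pasting}\label{sec:prelim}

From now on, \emph{space} means zero-dimensional separable metrizable space. Every member of $\Z$ is a space in this sense. We use the following standard facts freely; see \cite[\S7]{Ke}.

\begin{fact}\label{fact:top}
Let $E$ be a space.
\begin{enumerate}
\item Every open cover of $E$ is refined by a countable clopen partition.
\item Every non-empty closed subset of $E$ is a retract of $E$.
\item An indexed family of subsets of $E$ is locally finite if and only if each compact set meets only finitely many of them. A real function that is bounded on compact sets is locally bounded.
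\item Every compact subset has a neighbourhood basis of clopen sets $E=U_0\supseteq U_1\supseteq\cdots$.
\end{enumerate}
\end{fact}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has an infinite non-decreasing subsequence. A non-empty subset is \emph{directed} if any two of its elements have an upper bound in it. The following is standard as well.

\begin{fact}\label{fact:wqo}
In a wqo, strict inclusion is well-founded on the downward closed sets, and each of these is determined by the finitely many minimal classes of its complement. Every subset is a finite union of directed sets. The finite subsets form a wqo under domination, where $S$ is dominated by $S'$ if each element of $S$ is below an element of $S'$.
\end{fact}

\subsection{Pieces}

When we cut a locally closed set out of a space, we must remember which of its subsets were relatively compact.

\begin{definition}
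A \emph{piece} is a locally closed subset $P$ of a space $E$, called its \emph{ambient space}. A subset of $P$ is \emph{bounded} if its closure in $E$ is compact. An \emph{isomorphism} of pieces is a homeomorphism under which the bounded sets correspond. An \emph{embedding} of $P$ in $Q$ is an isomorphism onto a subset of $Q$, with the inherited topology and bounded sets. We write $P\cong Q$ and $P\le Q$ when such maps exist.
\end{definition}

A space is a piece of itself. A locally closed subset of a piece is a piece with the same ambient space.

\begin{fact}\label{fact:image}
The image of an embedding $h:P\to Q$ is locally closed. Between spaces, the embeddings are exactly the closed topological embeddings.
\end{fact}

\begin{proof}
Each point of $P$ has a relative neighbourhood $N$ that is closed in the ambient space. Suppose that $y_n\in N$ and that $h(y_n)$ converges in the ambient space of $Q$. Then $(y_n)_n$ is bounded, so it has a cluster point $y\in N$, and the limit is $h(y)$. Hence $h(N)$ is closed in the ambient space of $Q$, and it follows that $h(P)$ is locally closed. If $P$ is a space we can take $N=P$. Conversely, closed embeddings respect relative compactness in both directions.
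\end{proof}

The \emph{pointed gluing} $\ptgl_jE_j$ of a sequence of spaces is their topological sum with one extra point $\infty$, whose basic neighbourhoods are the sets $\{\infty\}\cup\bigcup_{j\ge n}E_j$. Given pieces $P_j\subseteq E_j$, we can view their disjoint union as a piece in two ways.
\begin{itemize}
\item The \emph{sum} $\bigoplus_jP_j$ has ambient space $\bigoplus_jE_j$. A set is bounded if it meets finitely many $P_j$ and its trace on each is bounded.
\item The \emph{punctured gluing} $\punct_jP_j$ has ambient space $\ptgl_jE_j$. A set is bounded if its trace on each $P_j$ is bounded.
\end{itemize}
Both operations are monotone for $\le$. We write $\bigoplus_\omega P$ and $\punct_\omega P$ when all terms equal $P$.

A \emph{dissection} of a piece is a countable partition into locally closed sets such that each bounded set meets only finitely many of them. Equivalently, the partition is locally finite in the ambient space. We write $P\sim Q$ if there are a bijection $h:P\to Q$, under which the bounded sets correspond, and a dissection of $P$ whose members are mapped by $h$ homeomorphically onto locally closed sets. For spaces, this is Definition~\ref{def:main}.

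The images of the members form a dissection of $Q$, so $\sim$ is symmetric. Intersecting two dissections of the middle piece shows that it is transitive. It is compatible with finite sums, and
\begin{equation}\label{eq:dissect}
P\sim\bigoplus\nolimits_jP_j\qquad\text{for every dissection $(P_j)_j$ of $P$.}
\end{equation}

We say that $X$ \emph{absorbs} $Q$ if $X\oplus Q\sim X$. If $X$ absorbs finitely many pieces, then it absorbs their sum.

\begin{lemma}[Absorption]\label{lem:absorb}
If $\bigoplus_\omega Q\le X$ or $\punct_\omega Q\le X$, then $X$ absorbs $Q$. In particular, an infinite space absorbs every finite space.
\end{lemma}

\begin{proof}
Let $W\subseteq X$ be the given copy of $\bigoplus_\omega Q$ or $\punct_\omega Q$. In both cases $W\cong Q\oplus W$. As $W$ is locally closed, its complement is the disjoint union of an open set $Z_0$ and a closed set $Z_1$. By \eqref{eq:dissect},
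\[
X\sim W\oplus Z_0\oplus Z_1\cong Q\oplus W\oplus Z_0\oplus Z_1\sim Q\oplus X.
\]
An infinite space is discrete or contains a non-trivial convergent sequence, so it absorbs a point.
\end{proof}

This already covers the two known extreme cases.

\begin{corollary}\label{cor:extreme}
A non-scattered countable space absorbs every countable space. A Polish space that is not $\sigma$-compact absorbs every Polish space.
\end{corollary}

\begin{proof}
By Sierpi\'nski's characterization of $\Q$, the perfect kernel of a non-scattered countable space is a closed copy of $\Q$. Every countable space $Y$ is a closed subspace of $Y\times\Q$, so $Y\le\Q$. By Hurewicz's theorem, a Polish space that is not $\sigma$-compact contains a closed copy of $\N^\N$, and every zero-dimensional Polish space embeds as a closed set in $\N^\N$ \cite[7.10, 7.8]{Ke}. Both classes are closed under countable sums, so Lemma~\ref{lem:absorb} applies.
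\end{proof}

\subsection{Congruent spaces have the same free group}

Let $G$ be a Hausdorff topological group and $P$ a piece. Let $C_0(P,G)$ be the set of continuous maps $f:P\to G$ such that $f(y_n)\to1$ for every bounded sequence $(y_n)_n$ with no cluster point in $P$. Up to natural bijection, this set depends only on the isomorphism type of $P$. If $B$ is closed in a space $E$, then extension by $1$ identifies $C_0(E\setminus B,G)$ with the set of continuous maps on $E$ that equal $1$ on $B$.

\begin{lemma}\label{lem:additive}
For every dissection $(P_j)_j$ of a piece $P$ there is a bijection between $C_0(P,G)$ and $\prod_jC_0(P_j,G)$ that is natural in $G$.
\end{lemma}

\begin{proof}
We may take the ambient space $E$ to be the closure of $P$, so that $B=E\setminus P$ is closed.

Suppose first that the dissection consists of a non-empty relatively closed set $F$ and its complement. Then $F\cup B$ is closed in $E$; let $r$ be a retraction onto it. On continuous maps $f:E\to G$ that equal $1$ on $B$, the formula
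\[
f\longmapsto\bigl(f|_{F\cup B},\ (f\circ r)^{-1}\cdot f\bigr)
\]
defines a natural bijection onto $C_0(F,G)\times C_0(P\setminus F,G)$. Its inverse is $(g,g')\mapsto(g\circ r)\cdot g'$.

Cutting repeatedly, we get the lemma for the dissection of any piece into the atoms of the Boolean algebra generated by finitely many relatively closed sets. Given an arbitrary finite dissection, choose finitely many closed subsets of $P$ such that each $P_j$ is a difference of two of them. Then $C_0(P,G)$ and $\prod_jC_0(P_j,G)$ are both naturally in bijection with the product over the same atoms.

In general, partition $E$ into clopen sets $E_l$, each meeting finitely many $P_j$. For every piece $Q\subseteq E$ we have $C_0(Q,G)=\prod_lC_0(Q\cap E_l,G)$. Applying the finite case inside each $E_l$ concludes the proof.
\end{proof}

\begin{proposition}\label{prop:easy}
For arbitrary spaces $X$ and $Y$, each of the conditions (1)--(4) of Main Theorem~\ref{main1} implies the next one.
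\end{proposition}

\begin{proof}
The group $F(X)$ represents the functor $G\mapsto C_0(X,G)$, since $C_0(X,G)$ consists of all continuous maps. If $X\sim Y$, then $X$ and $Y$ have dissections with isomorphic members. By Lemma~\ref{lem:additive} the two functors are isomorphic, and hence so are $F(X)$ and $F(Y)$.

Restricting the functors to abelian groups shows that (2) implies (3). Next, $C_p(X)$ is the space of continuous homomorphisms $A(X)\to\R$ with the topology of pointwise convergence, so (3) implies (4). The last implication is trivial.
\end{proof}

\section{Three gluing operations and the generators}\label{sec:generators}

For $v\in2^{<\N}$, let $N_v$ be the set of $z\in2^\N$ that extend $v$. For finite sequences $u_n$ and $z\in2^\N$, we write $u_n\to z$ if each initial segment of $z$ is an initial segment of all but finitely many $u_n$.

\begin{definition}
A \emph{tree decomposition} of a space $E$ consists of a compact set $K\subseteq E$, its \emph{base}, identified with a closed subset of $2^\N$, and a partition of $E\setminus K$ into possibly empty clopen subsets $W_u$ of $E$, for $u\in2^{<\N}$. We require that the sets
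\[
E[v]=(K\cap N_v)\cup\bigcup\nolimits_{u\supseteq v}W_u
\]
are clopen, that $E[v]$ is empty whenever $K\cap N_v$ is, and that the sets $E[z|n]$ form a neighbourhood basis at each $z\in K$.
\end{definition}

\begin{fact}\label{fact:tree}
Every non-empty compact subset of a space $E$ is the base of a tree decomposition. In any tree decomposition:
\begin{enumerate}
\item a sequence of points $y_n\in W_{u_n}$ converges to $z\in K$ if and only if $u_n\to z$;
\item a closed set disjoint from $K$ meets only finitely many $W_u$;
\item a set is relatively compact if and only if its trace on each $W_u$ is.
\end{enumerate}
\end{fact}

\begin{proof}
Take a retraction $r:E\to K$ and a neighbourhood basis $(U_k)_k$ of $K$ as in Fact~\ref{fact:top}. For $|u|=k$ put $W_u=(U_k\setminus U_{k+1})\cap r^{-1}(N_u)$. Then $E[v]=U_{|v|}\cap r^{-1}(N_v)$. If $y_n\in E[z|n]$ for all $n$, then each subsequence of $(y_n)_n$ has a cluster point $y\in K$, and $y=r(y)=z$. So the sets $E[z|n]$ form a neighbourhood basis at $z$.

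Item (1) follows from the definition. If $y_n\in W_{u_n}$ with the $u_n$ distinct, then a subsequence of $(u_n)_n$ tends to some $z\in2^\N$. This point is in $K$, because $K$ meets each $N_{u_n}$. Thus $(y_n)_n$ has a cluster point in $K$, which gives (2) and (3).
\end{proof}

\begin{definition}
Let $S$ be a non-empty countable set of spaces, and let $(s_j)_{j\in\N}$ list each member of $S$ infinitely often. The \emph{gluing} and the \emph{pointed gluing} of $S$ are
\[
\gl(S)=\bigoplus\nolimits_js_j\qquad\text{and}\qquad\pgl(S)=\ptgl_js_j.
\]
Viewing each $s_j$ as a subspace of $\N^\N$, the \emph{Cantor gluing} of $S$ is the subspace
\[
\cgl(S)=2^\N\cup\{u^\frown(2)^\frown e: u\in2^{<\N},\ e\in s_{|u|}\}
\]
of $\N^\N$. It has a tree decomposition with base $2^\N$ in which the set with index $u$ is a copy of $s_{|u|}$. The \emph{base} of $\pgl(S)$ is $\{\infty\}$.
\end{definition}

We write $P\sqsubseteq S$ if the piece $P$ embeds in a finite sum of members of $S$, with repetitions allowed. We abbreviate $P\sqsubseteq\{t\}$ to $P\sqsubseteq t$.

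\subsection{Gluings as upper bounds}

\begin{proposition}\label{prop:upper}
Let $P$ be a piece with ambient space $E$.
\begin{enumerate}
\item If $E=\bigoplus_lE_l$ and $P\cap E_l\sqsubseteq S$ for all $l$, then $P\le\gl(S)$.
\item If $K\subseteq E$ is compact and $P\cap W\sqsubseteq S$ for every clopen $W$ disjoint from $K$, then $P\le\cgl(S)$.
\item If, in addition to the hypotheses of (2), $K$ is a singleton or is disjoint from $P$, then $P\le\pgl(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose pairwise disjoint finite sets $I_l\subseteq\N$ with $P\cap E_l\le\bigoplus_{j\in I_l}s_j$, and take the union of these embeddings.

For (3), take a neighbourhood basis $(U_k)_k$ of $K$ and put $W_k=U_k\setminus U_{k+1}$. Embed the pieces $P\cap W_k$ in pairwise disjoint finite blocks of $(s_j)_j$. If $P$ contains a point of $K$, send it to $\infty$. Along a sequence in $P\setminus K$, the index $k$ tends to infinity exactly when the index $j$ of the image does. Hence the map is a homeomorphism onto its image. On both sides a set is bounded exactly when all its traces are, so the map is an embedding.

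For (2), the case $K=\emptyset$ is immediate. Otherwise take a tree decomposition $(W_u)_u$ of $E$ with base $K$. Every member of $S$ occurs infinitely often above every node of $\cgl(S)$. So we can choose pairwise disjoint finite sets $I_u$ of extensions of $u$ with $P\cap W_u\le\bigoplus_{v\in I_u}s_{|v|}$. Let $h$ be the union of these embeddings and of the inclusion of $P\cap K$ in $2^\N$.

Suppose that $v_n\in I_{u_n}$ for all $n$. If $u_n\to z$ then $v_n\to z$. Conversely, if $v_n\to z$ then $|u_n|\to\infty$, since the sets $I_u$ are finite, and so $u_n\to z$. By Fact~\ref{fact:tree}(1), $h$ is a homeomorphism onto its image. By Fact~\ref{fact:tree}(3), bounded sets correspond under $h$.
\end{proof}

\begin{corollary}\label{cor:monotone}
Let $\op$ be one of $\gl$, $\pgl$, $\cgl$. If each member of $S$ embeds in a member of $S'$, then $\op(S)\le\op(S')$.\qed
\end{corollary}

\subsection{Gluings as lower bounds}

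\begin{proposition}\label{prop:lower}
Let $S$ be a non-empty countable set of spaces.
\begin{enumerate}
\item If each member of $S$ embeds in infinitely many of the spaces $X_j$, then $\gl(S)\le\bigoplus_jX_j$ and $\pgl(S)\le\ptgl_jX_j$.
\item Let $X$ have a tree decomposition $(W_u)_u$ with base $K$. Let $K^*$ be the set of $z\in K$ such that, for all $s\in S$ and $n\in\N$, there is $u\supseteq z|n$ with $s\le W_u$. Then $K^*$ is closed, and if it is uncountable then $\cgl(S)\le X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), embed the $s_j$ in pairwise distinct summands. For (2), closedness is clear. If $K^*$ is uncountable, take a topological embedding $e:2^\N\to K^*$. For $w\in2^{<\N}$ put $z_w=e(w^\frown0^\infty)$. By the definition of $K^*$, we can choose pairwise distinct nodes $u(w)\supseteq z_w|_{|w|}$ with $s_{|w|}\le W_{u(w)}$.

Consider the union of $e$ and of these embeddings. Along a sequence of distinct nodes $w_n$, we have $u(w_n)\to z$ exactly when $z_{w_n}\to z$. This happens exactly when $z=e(z')$ for some $z'$ with $w_n\to z'$. By Fact~\ref{fact:tree}(1), our map is a closed embedding of $\cgl(S)$ in $X$.
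\end{proof}

\subsection{The generators}

\begin{definition}\label{def:generators}
The \emph{generators} form the least class of spaces that contains $\emptyset$, and that contains $\gl(S)$, $\pgl(S)$ and $\cgl(S)$ whenever $S$ is a countable set of generators that is directed under $\le$.
\end{definition}

For instance, $\pgl(\{\emptyset\})$ is a point and $\cgl(\{\emptyset\})$ is the Cantor space. If $1$ denotes a point, then $\gl(\{1\})$ is $\N$, $\pgl(\{1\})$ is a convergent sequence, and $\pgl(\{\N\})$ is the metric fan.

The construction of a generator is recorded by a countable well-founded tree. Its leaves are labelled $\emptyset$, and each other node is labelled by one of the three operations. We fix such a tree for each generator. Arguments by induction on a generator refer to the rank of this tree.

We need one deep result, due to Nash-Williams \cite{NW} and, in the presence of labels, to Laver \cite[Theorem 2.2]{La71}. We use it in the following weak form: \emph{in any infinite sequence of countable well-founded rooted trees labelled by a fixed finite set, some tree admits a strictly order-preserving and label-preserving map into a later one.}

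\begin{proposition}\label{prop:wqo}
The generators form a wqo under $\le$.
\end{proposition}

\begin{proof}
We show by induction on $s$ that $s\le t$ whenever the tree of $s$ admits such a map into the tree of $t$. This is trivial at a leaf, so let $s=\op(S)$. The root is sent to a node representing some $\op(S')$, which embeds in $t$. The tree of each member of $S$ is sent into the tree of a member of $S'$. The induction hypothesis and Corollary~\ref{cor:monotone} give $s\le\op(S')\le t$.

Thus every infinite sequence of generators has a term that embeds in a later one. By Ramsey's theorem, this is equivalent to being a wqo.
\end{proof}

\begin{proposition}\label{prop:genabsorb}
Let $X$ be an infinite space and $t\le X$ a generator. Then $X$ absorbs every piece $Q\sqsubseteq t$.
\end{proposition}

\begin{proof}
As $Q$ is a finite sum of pieces that embed in $t$, we may assume $Q\le t$. The case $t=\emptyset$ is trivial. In the other cases we apply Lemma~\ref{lem:absorb}.

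If $t=\gl(S)$, then $\bigoplus_\omega Q\le\bigoplus_\omega t\cong t$.

If $t=\cgl(S)$, consider the pointed gluing of countably many copies of $t$. The bases of these copies, together with $\infty$, form a compact set to which Proposition~\ref{prop:upper}(2) applies. Hence this pointed gluing embeds in $t$, and so does $\punct_\omega Q$.

If $t=\pgl(S)$, we may assume that the image of $Q$ omits $\infty$, because $X$ absorbs a point. Then $Q\le\punct_js_j$. Since every member of $S$ is listed infinitely often, $\punct_\omega Q\le\punct_\omega\punct_js_j\cong\punct_js_j\le t$.
\end{proof}

\section{Correspondences}\label{sec:corr}

For a relation $R\subseteq P\times A$,, write $R(B)$ for the image of $B\subseteq P$ and $R^{-1}(B')$ for the preimage of $B'\subseteq A$.

\begin{definition}
A \emph{correspondence} from a piece $P$ to a space $A$ is a closed set $R\subseteq P\times A$ such that
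\begin{enumerate}
\item $R^{-1}(A)=P$;
\item $R^{-1}(\{x\})$ is finite for every $x\in A$;
\item images and preimages of bounded sets under $R$ are bounded.
\end{enumerate}
\end{definition}

\begin{theorem}[From correspondences to embeddings]\label{thm:corr}
Let $t$ be a generator and $A\sqsubseteq t$ a space. If there is a correspondence from a piece $P$ to $A$, then $P\sqsubseteq t$.
\end{theorem}

\begin{proof}
We argue by induction on $t$; the case $t=\emptyset$ is trivial. We may assume that $A$ is a finite sum of copies of $t=\op(S)$. Let $R$ be the correspondence and $E$ the ambient space of $P$.

The induction hypothesis is used through the following observation.
\begin{itemize}
\item[($*$)] If $W\subseteq E$ is clopen and $R(P\cap W)$ lies in a closed set $A'\subseteq A$ with $A'\sqsubseteq S$, then $P\cap W\sqsubseteq S$.
\end{itemize}
Indeed, since $S$ is directed, $A'\sqsubseteq s$ for a single $s\in S$. The restriction of $R$ is a correspondence from $P\cap W$ to $A'$, so $P\cap W\sqsubseteq s$.

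\emph{First case: $t=\gl(S)$.} Write $A=\bigoplus_jA_j$, where each $A_j$ is a copy of a member of $S$. The image of a bounded set meets finitely many $A_j$, so the family $(R^{-1}(A_j))_j$ is locally finite in $E$. Partition $E$ into clopen sets $E_l$ that each meet finitely many members of this family. By $(*)$ we have $P\cap E_l\sqsubseteq S$ for all $l$. Proposition~\ref{prop:upper}(1) gives $P\le t$.

\emph{Second case: $t=\pgl(S)$ or $t=\cgl(S)$.} Let $F\subseteq A$ be the union of the bases of the copies of $t$. It is compact. Let $(V_k)_k$ be a decreasing clopen neighbourhood basis of $F$, and note that $A\setminus V_k\sqsubseteq S$ for all $k$. Let $\overline R$ be the closure of $R$ in $E\times A$, and put $K=\overline R^{\,-1}(F)\subseteq E$.

Suppose that $(y_n,x_n)\in R$ and that the distance from $x_n$ to $F$ tends to $0$. Then $(x_n)_n$ is bounded, so $(y_n)_n$ is bounded. Hence a subsequence of $(y_n,x_n)_n$ converges to a point of $\overline R$ whose second coordinate is in $F$. In particular, $(y_n)_n$ has a cluster point in $K$. This has two consequences.

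First, $K$ is compact. Given $e_n\in K$, choose $x'_n\in F$ with $(e_n,x'_n)\in\overline R$, and then $(y_n,x_n)\in R$ within distance $2^{-n}$ of this pair. A cluster point of $(y_n)_n$ is also a cluster point of $(e_n)_n$.

Second, if $W\subseteq E$ is clopen and disjoint from $K$, then $R(P\cap W)$ is disjoint from some $V_k$. Otherwise we could choose $(y_k,x_k)\in R$ with $y_k\in W$ and $x_k\in V_k$, and obtain a point of $W\cap K$. By $(*)$ it follows that $P\cap W\sqsubseteq S$.

If $t=\cgl(S)$, Proposition~\ref{prop:upper}(2) now gives $P\le t$.

If $t=\pgl(S)$, then $F$ is finite. Since $R$ is closed in $P\times A$, the set $K\cap P$ equals $R^{-1}(F)$, and so it is finite. It is also open in $K$, because $K$ lies in the closure of $P$ and $P$ is open in its closure. We can therefore partition $E$ into finitely many clopen sets, each of which meets $K$ either in a single point or in a set disjoint from $P$. Applying Proposition~\ref{prop:upper}(3) in each of them gives $P\sqsubseteq t$.
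\end{proof}

\begin{corollary}\label{cor:merge}
Let $t$ be a generator. If a space $A$ is the union of finitely many closed subspaces $A_i\sqsubseteq t$, then $A\sqsubseteq t$.
\end{corollary}

\begin{proof}
Relate each point of $A$ to all its copies in $\bigoplus_iA_i$. This is a correspondence, and $\bigoplus_iA_i\sqsubseteq t$.
\end{proof}

\section{Finite generation}\label{sec:fg}

\begin{definition}
A space $A$ \emph{has type} $t$ if $t$ is a generator, $t\le A$ and $A\sqsubseteq t$. A \emph{typed cover} of a space is a finite cover by closed subspaces, each given with a type. We let $\G$ be the class of spaces that have a typed cover.
\end{definition}

A finite union of closed subspaces in $\G$ is in $\G$. We always include in a typed cover the empty set, with type $\emptyset$. By Corollary~\ref{cor:merge}, if all the types in a typed cover of $A$ belong to a directed set $S$, then $A\sqsubseteq S$.

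\subsection{Sums and pointed gluings}

The next proof uses the regular-tail argument of \cite{CP}.

\begin{lemma}\label{lem:sums}
If $X_j\in\G$ for all $j\in\N$, then $\bigoplus_jX_j$ and $\ptgl_jX_j$ are in $\G$.
\end{lemma}

\begin{proof}
Let $X$ be either of these spaces, and let $\op$ be $\gl$ or $\pgl$ accordingly. Fix a typed cover of each $X_j$. Call a generator \emph{recurrent} if it embeds in infinitely many $X_j$.

Only finitely many of the covers contain a non-recurrent type. Otherwise Proposition~\ref{prop:wqo} would give indices $j_0<j_1<\cdots$ and non-recurrent types $t_0\le t_1\le\cdots$ with $t_n\le X_{j_n}$. But then $t_0$ would be recurrent.

So there is $J$ such that the set $S$ of types occurring in the covers of the $X_j$, $j\ge J$, consists of recurrent generators. By Fact~\ref{fact:wqo}, write $S=S_1\cup\dots\cup S_m$ with each $S_i$ directed. Let $A_i$ be the union, over $j\ge J$, of the members of these covers whose type lies in $S_i$, together with $\infty$ in the pointed case. This set is closed in $X$.

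We have $A_i\cap X_j\sqsubseteq S_i$ for every $j$, so $A_i\le\op(S_i)$ by Proposition~\ref{prop:upper}. By Proposition~\ref{prop:lower}(1), $X$ contains a closed copy of the generator $\op(S_i)$. By Corollary~\ref{cor:merge}, the union of $A_i$ with this copy has type $\op(S_i)$. These $m$ sets, together with the covers of $X_0,\dots,X_{J-1}$, form a typed cover of $X$.
\end{proof}

\subsection{Compact bases}

\begin{lemma}\label{lem:compact}
If $X$ has a tree decomposition $(W_u)_u$ with $W_u\in\G$ for all $u$, then $X\in\G$.
\end{lemma}

\begin{proof}
Let $K$ be the base. Fix a typed cover of each $W_u$, let $S$ be the countable set of all types that occur, and let $\D$ be its downward closure among the generators. We argue by induction on $\D$, which is legitimate by Proposition~\ref{prop:wqo} and Fact~\ref{fact:wqo}.

Suppose first that some $s_0,s_1\in S$ have no common upper bound in $S$. For $i<2$, let $X^i$ be the union of $K$ and of all members of the covers whose type is not above $s_i$. Then $X^i$ is closed and inherits a tree decomposition, whose types generate a proper subset of $\D$. Hence $X^i\in\G$, and so $X=X^0\cup X^1\in\G$.

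We may thus assume that $S$ is directed. Then $W_u\sqsubseteq S$ for all $u$, so $X\le\cgl(S)$ by Fact~\ref{fact:tree}(2) and Proposition~\ref{prop:upper}(2). Let $K^*$ be as in Proposition~\ref{prop:lower}(2). If $K^*$ is uncountable, then $X$ has type $\cgl(S)$ and we are done.

Assume that $K^*$ is countable, and call a node $v$ \emph{bad} if $X[v]\notin\G$. Since
\[
X[v]=W_v\oplus X[v^\frown0]\oplus X[v^\frown1],
\]
every bad node has a bad immediate successor. Let $Z$ be the closed set of all $z\in2^\N$ each of whose initial segments has a bad extension. Following bad successors, we see that every bad node is an initial segment of a point of $Z$.

We claim that $Z\subseteq K^*$. If $z\notin K$, then $X[v]$ is empty for some initial segment $v$ of $z$, so no extension of $v$ is bad. If $z\in K\setminus K^*$, there are $s\in S$ and an initial segment $v$ of $z$ such that $s$ embeds in no $W_u$ with $u\supseteq v$. For each $w\supseteq v$, the types in the inherited tree decomposition of $X[w]$ then generate a subset of $\D$ that omits $s$. By the induction hypothesis, $w$ is not bad. This proves the claim.

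Suppose for a contradiction that the root is bad. Then $Z$ is non-empty, countable and compact, so there are $z$ and $v$ with $Z\cap N_v=\{z\}$. Some extension $w$ of $v$ is bad, and every bad extension of $v$ is an initial segment of $z$. As $z\in K$, the space $X[w]$ is the pointed gluing, with $z$ in the role of $\infty$, of the spaces
\[
W_{z|n}\oplus X[(z|n)^\frown(1-z(n))],\qquad n\ge|w|.
\]
All of these are in $\G$. By Lemma~\ref{lem:sums} we get $X[w]\in\G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Call an open set $O\subseteq X$ \emph{good} if every clopen subset of $X$ contained in $O$ is in $\G$. By Fact~\ref{fact:top}(1) and Lemma~\ref{lem:sums}, the union of all good open sets is good. Let $Z$ be its complement.

Suppose that $Z\ne\emptyset$. As $Z$ is Polish and $\sigma$-compact, the Baire category theorem gives a clopen set $V$ such that $V\cap Z$ is compact and non-empty. Let $V'\subseteq V$ be clopen. If $V'$ misses $Z$, then $V'\in\G$. Otherwise, take a tree decomposition of $V'$ with base $V'\cap Z$. Its sets $W_u$ are clopen and miss $Z$, so $V'\in\G$ by Lemma~\ref{lem:compact}. Thus $V$ is good, although it meets $Z$. This contradiction shows that $Z=\emptyset$, and so $X\in\G$.

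Now let $X$ be infinite, with a typed cover $A_1,\dots,A_m$ of types $t_1,\dots,t_m$. The space $T=t_1\oplus\dots\oplus t_m$ is infinite too. By Proposition~\ref{prop:genabsorb}, $X$ absorbs each $t_i$, and $T$ absorbs each piece $A_i\setminus\bigcup_{j<i}A_j$. These pieces dissect $X$, so $X\sim X\oplus T\sim T$.
\end{proof}

\section{From linear maps to scissors}\label{sec:linear}

A continuous linear functional on $C_p(X)$ is a finite linear combination of evaluations. So a continuous linear map $\Phi:C_p(X)\to C_p(Y)$ has the form
\[
\Phi f(y)=\sum\nolimits_x\mu_y(x)f(x)
\]
for uniquely determined finitely supported signed measures $\mu_y$ on $X$. For $O\subseteq X$ we write $|\mu_y|(O)=\sum_{x\in O}|\mu_y(x)|$, and we put $\|\mu_y\|=|\mu_y|(X)$.

\subsection{The representing measures}

The second item below is known \cite{Ar,BG92}. We include its short proof.

\begin{lemma}\label{lem:measures}
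With this notation, the following hold.
\begin{enumerate}
\item For every open $O\subseteq X$, the function $y\mapsto|\mu_y|(O)$ is lower semicontinuous.
\item If $B\subseteq Y$ is relatively compact, then $\bigcup_{y\in B}\supp\mu_y$ is relatively compact and $\sup_{y\in B}\|\mu_y\|<\infty$.
\item The function $(y,x)\mapsto\|\mu_y\|-2|\mu_y(x)|$ is lower semicontinuous on $Y\times X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For clopen $V\subseteq X$, the function $y\mapsto\mu_y(V)$ is the image under $\Phi$ of the indicator of $V$, so it is continuous. Now $|\mu_y|(O)$ is the supremum of the sums $\sum_i|\mu_y(V_i)|$ over finite disjoint families of clopen subsets of $O$. This proves (1).

For (2), the bound on the norms is the uniform boundedness principle for the Banach space of bounded continuous functions on $X$. Suppose that the union of the supports is not relatively compact. Then there are $y_n\in B$ and distinct $x_n\in\supp\mu_{y_n}$ that form a closed discrete set. Passing to a subsequence, we may assume $x_n\notin\supp\mu_{y_m}$ for $m<n$. Choose a discrete family of clopen sets $V_n\ni x_n$ such that $V_n$ meets $\bigcup_{m\le n}\supp\mu_{y_m}$ only in $x_n$. We can choose reals $a_n$ recursively so that the continuous function $f=\sum_na_n1_{V_n}$ satisfies $\Phi f(y_n)\ge n$. This is impossible, since $\Phi f$ is bounded on $B$.

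For (3), fix $(y,x)$ and choose pairwise disjoint clopen sets $V_z\ni z$ for $z\in\{x\}\cup\supp\mu_y$. For $x'\in V_x$ and any $y'$ we have
\[
|\mu_{y'}|(V_x)-2|\mu_{y'}(x')|\ \ge\ |\mu_{y'}(V_x\setminus\{x'\})|-|\mu_{y'}(x')|\ \ge\ -|\mu_{y'}(V_x)|.
\]
Therefore
\[
\|\mu_{y'}\|-2|\mu_{y'}(x')|\ \ge\ \sum_{z\ne x}|\mu_{y'}(V_z)|-|\mu_{y'}(V_x)|.
\]
The right-hand side is continuous in $y'$, and at $y'=y$ it equals $\|\mu_y\|-2|\mu_y(x)|$.
\end{proof}

\subsection{Cutting out a correspondence}

\begin{theorem}[From complemented subspaces to correspondences]\label{thm:linear}
Let $X$ and $Y$ be spaces such that $C_p(Y)$ is linearly homeomorphic to a complemented subspace of $C_p(X)$. Then $Y\sim P$ for some piece $P$ that admits a correspondence to $X$.
\end{theorem}

\begin{proof}
Take continuous linear maps $\Phi:C_p(X)\to C_p(Y)$ and $\Psi:C_p(Y)\to C_p(X)$ with $\Phi\Psi=\mathrm{id}$. Let $\mu_y$ be the measures on $X$ that represent $\Phi$, and $\nu_x$ the measures on $Y$ that represent $\Psi$. Lemma~\ref{lem:measures} applies to both families. Since evaluations are linearly independent,
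\begin{equation}\label{eq:one}
\sum\nolimits_x\mu_y(x)\,\nu_x(y)=1\qquad\text{for all }y\in Y.
\end{equation}

Let $\Gamma$ be the closure in $Y\times X$ of the set of pairs $(y,x)$ with $\mu_y(x)\ne0$. Then $\Gamma(B)$ is relatively compact whenever $B\subseteq Y$ is. To see this, take $(y_n,x_n)\in\Gamma$ with $y_n\in B$, and choose $(y'_n,x'_n)$ within distance $2^{-n}$ of it with $\mu_{y'_n}(x'_n)\ne0$. The points $y'_n$ form a relatively compact set. By Lemma~\ref{lem:measures}(2) so do the points $x'_n$, and hence $(x_n)_n$ has a cluster point.

By Lemma~\ref{lem:measures}(2) again, the function
\[
y\longmapsto\max\bigl(\{\|\mu_y\|\}\cup\{\|\nu_x\|:x\in\supp\mu_y\}\bigr)
\]
is bounded on compact sets, hence locally bounded. Partition $Y$ into clopen sets on which it is bounded.

\medskip
\emph{The dissection.} Fix one of these clopen sets $Y'$ and an integer bound $M\ge1$ on it. Put
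\[
\eta=\frac1{2M},\qquad N=2M^2,\qquad\delta=\frac\eta N,
\]
so that $N\eta=M$. For $0\le k<N$, the set $O_k=\{x\in X:\|\nu_x\|>k\eta\}$ is open by Lemma~\ref{lem:measures}(1). Sort the points $y\in Y'$ according to the integers $a_0,\dots,a_{N-1}\ge-1$ that satisfy
\[
a_k\delta<|\mu_y|(O_k)\le(a_k+1)\delta.
\]
This partitions $Y'$ into finitely many sets, which are locally closed by Lemma~\ref{lem:measures}(1). Doing so in every $Y'$ gives a dissection of $Y$.

\medskip
\emph{The relation on one member.} Let $Q\subseteq Y'$ be a member of the dissection, with associated integers $a_k$. For $y\in Q$ and $k<N$, choose a clopen set $V\subseteq O_k$ containing $O_k\cap\supp\mu_y$. Then $|\mu_y|(V)>a_k\delta$, and the same inequality holds at all points near $y$. By Fact~\ref{fact:top}(1) applied to $Q$, there is a locally constant assignment of a clopen set $V_k(y)\subseteq O_k$ to each $y\in Q$ such that $|\mu_y|(V_k(y))>a_k\delta$. Consequently
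\begin{equation}\label{eq:small}
|\mu_y|\bigl(O_k\setminus V_k(y)\bigr)<\delta\qquad\text{for all }y\in Q\text{ and }k<N.
\end{equation}
Let $R_Q$ be the set of pairs $(y,x)\in\Gamma$ with $y\in Q$ such that, for some $k<N$,
\[
x\in V_k(y)\qquad\text{and}\qquad\|\nu_x\|-2|\nu_x(y)|\le(k-1)\eta.
\]
The first condition is closed because $V_k$ is locally constant, and the second is closed by Lemma~\ref{lem:measures}(3). So $R_Q$ is closed in $Q\times X$. If $(y,x)\in R_Q$ with witness $k$, then $\|\nu_x\|>k\eta$, and hence $2|\nu_x(y)|>\eta$. Thus
\begin{equation}\label{eq:supp}
(y,x)\in R_Q\ \Longrightarrow\ y\in\supp\nu_x.
\end{equation}

We check that every $y\in Q$ is related to some point. Let $H$ be the set of $x\in\supp\mu_y$ with $|\nu_x(y)|\ge\eta$. By \eqref{eq:one},
\[
1\le M\,|\mu_y|(H)+\eta M=M\,|\mu_y|(H)+\tfrac12,
\]
so $|\mu_y|(H)\ge\eta=N\delta$. By \eqref{eq:small}, some $x\in H$ lies in none of the $N$ sets $O_k\setminus V_k(y)$. Since $0<\|\nu_x\|\le N\eta$, there is $k<N$ with $k\eta<\|\nu_x\|\le(k+1)\eta$. Then $x\in O_k$, so $x\in V_k(y)$. Moreover,
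\[
\|\nu_x\|-2|\nu_x(y)|\le(k+1)\eta-2\eta=(k-1)\eta.
\]
Hence $(y,x)\in R_Q$.

\medskip
\emph{Conclusion.} Let $P$ be the sum of all members $Q$ of the dissection, and let $R$ be the union of the relations $R_Q$. By \eqref{eq:dissect} we have $Y\sim P$. The bounded subsets of $P$ are the relatively compact subsets of $Y$. The relation $R$ is closed in $P\times X$, and it relates every point of $P$ to some point.

Images of bounded sets are bounded because $R\subseteq\Gamma$. By \eqref{eq:supp}, the preimage of a point $x$ lies in the finite set $\supp\nu_x$. By \eqref{eq:supp} and Lemma~\ref{lem:measures}(2), preimages of bounded sets are bounded. So $R$ is a correspondence.
\end{proof}

\begin{corollary}\label{cor:absorbs}
Let $X$ be an infinite $\sigma$-compact Polish space and $Y$ a space. If $C_p(Y)$ is linearly homeomorphic to a complemented subspace of $C_p(X)$, then $X$ absorbs $Y$.
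\end{corollary}

\begin{proof}
By Theorem~\ref{thm:linear}, $Y\sim P$ for a piece $P$ with a correspondence $R$ to $X$. By Main Theorem~\ref{main2}, $X$ has a typed cover $A_1,\dots,A_m$, with types $t_1,\dots,t_m$.

The sets $P_i=R^{-1}(A_i)$ cover $P$, and they are closed in $P$. Indeed, if $y_n\to y$ in $P$ and $(y_n,x_n)\in R$ with $x_n\in A_i$, then $(x_n)_n$ is bounded. It has a cluster point $x\in A_i$, and $(y,x)\in R$.

The restriction of $R$ is a correspondence from $P_i$ to $A_i$, so $P_i\sqsubseteq t_i$ by Theorem~\ref{thm:corr}. As $t_i\le X$, Proposition~\ref{prop:genabsorb} shows that $X$ absorbs each piece $P_i\setminus\bigcup_{j<i}P_j$. These pieces dissect $P$, so $X$ absorbs $P$, and hence $Y$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
By Proposition~\ref{prop:easy}, it remains to show that (5) implies (1). Assume (5). If one of the spaces is finite, then counting dimensions gives $|X|=|Y|$, and we are done. So suppose that both are infinite.

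By \eqref{eq:one}, every point of $Y$ lies in one of the finite sets $\supp\nu_x$. Thus $Y$ is countable if $X$ is, and the converse holds by symmetry. We claim that $X$ absorbs $Y$. Since scattered countable spaces are Polish, there are three cases.
\begin{itemize}
\item If $X$ is Polish and $\sigma$-compact, apply Corollary~\ref{cor:absorbs}.
\item If $X$ is countable and not scattered, then $Y$ is countable, and Corollary~\ref{cor:extreme} applies.
\item If $X$ is Polish and not $\sigma$-compact, then $Y$ is uncountable. Being in $\Z$, it is Polish, and Corollary~\ref{cor:extreme} applies again.
\end{itemize}
By symmetry $Y$ absorbs $X$, and therefore $X\sim X\oplus Y\sim Y$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
For each $\alpha<\omega_1$, the generators of rank less than $\alpha$ fall into countably many classes under mutual embeddability. This follows by induction on $\alpha$. By Corollary~\ref{cor:monotone}, the class of $\op(S)$ is determined by $\op$ and by the downward closure of $S$ among the generators of smaller rank. By Fact~\ref{fact:wqo}, a countable wqo has only countably many downward closed sets.

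Mutually embeddable generators are congruent. This is clear if they are finite, and it follows from Proposition~\ref{prop:genabsorb} otherwise. By Main Theorem~\ref{main2} and Corollary~\ref{cor:extreme}, every infinite member of $\Z$ is congruent to $\Q$, to $\N^\N$, or to a finite sum of generators. So there are at most $\aleph_1$ classes.

For the lower bound, the Banach spaces $C(\omega^{\omega^\gamma}+1)$, $\gamma<\omega_1$, are pairwise non-isomorphic \cite{BP}. By the closed graph theorem, the corresponding spaces $C_p$ are pairwise not linearly homeomorphic.

Finally, consider a sequence $(X_n)_n$ in $\Z$. The conclusion is clear if infinitely many terms are finite, or if two terms are congruent. So we may assume that all terms are infinite, Polish and $\sigma$-compact. Fix typed covers. By Fact~\ref{fact:wqo} and Proposition~\ref{prop:wqo}, there are $m<n$ such that every type of $X_m$ embeds in a type of $X_n$. By Main Theorem~\ref{main2} and Proposition~\ref{prop:genabsorb}, $X_n$ absorbs $X_m$. Hence $C_p(X_n)$ is linearly homeomorphic to $C_p(X_n)\times C_p(X_m)$.
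\end{proof}

\section{Concluding remarks and open questions}

\subsection{Sharpness}

Locally finite partitions cannot be replaced by finite ones in Definition~\ref{def:main}. Cutting off the isolated points and arguing by induction, we get $\omega^n+1\sim\omega+1$ for every $n\ge1$. Hence
\[
\bigoplus\nolimits_{n\ge1}(\omega^n+1)\ \sim\ \bigoplus\nolimits_\omega(\omega+1).
\]
The space on the right is a union of two discrete subspaces. The one on the left has infinite scattered height, so it is not a finite union of discrete subspaces. No finite partition can therefore witness this congruence.

Proposition~\ref{prop:easy} and Theorem~\ref{thm:linear} hold for all zero-dimensional separable metrizable spaces. The hypothesis $X,Y\in\Z$ serves only to pass from correspondences to absorption. That step cannot work for arbitrary spaces: by \cite{KM} and Proposition~\ref{prop:easy}, there is an infinite zero-dimensional subspace of $\R$ that does not absorb itself. This leaves room for a definable version of our result.

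\begin{question}
Does Main Theorem~\ref{main1} hold for all zero-dimensional Borel spaces?
\end{question}

\subsection{Bounded functions}

In the proof of Theorem~\ref{thm:linear}, the number of parts depends only on a local bound for the norms of the representing measures. For the space $C_p^*(X)$ of bounded functions one expects a global bound, although supports are then harder to control.

\begin{question}
For $X,Y\in\Z$, are $C_p^*(X)$ and $C_p^*(Y)$ linearly homeomorphic exactly when $X\sim Y$ is witnessed by a finite partition?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} A.~V. Arhangel'skii, \emph{On linear homeomorphisms of function spaces}, Soviet Math. Dokl. 25 (1982), 852--855.

\bibitem{Ba92} J. Baars, \emph{Equivalence of certain free topological groups}, Comment. Math. Univ. Carolin. 33 (1992), 125--130.

\bibitem{Ba23} J. Baars, \emph{Linear equivalence of scattered metric spaces}, Canad. Math. Bull. 66 (2023).

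\bibitem{BG88} J. Baars and J. de Groot, \emph{An isomorphical classification of function spaces of zero-dimensional locally compact separable metric spaces}, Comment. Math. Univ. Carolin. 29 (1988), 577--595.

\bibitem{BG91} J. Baars and J. de Groot, \emph{On the $l$-equivalence of metric spaces}, Fund. Math. 137 (1991), 25--43.

\bibitem{BG92} J. Baars and J. de Groot, \emph{On topological and linear equivalence of certain function spaces}, CWI Tract 86, Amsterdam, 1992.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960), 53--62.

\bibitem{CP} R. Carroy and Y. Pequignot, \emph{A well-quasi-order for continuous functions}, arXiv preprint, 2024.

\bibitem{GKM} R. G\'orak, M. Krupski and W. Marciszewski, \emph{On uniformly continuous maps between function spaces}, arXiv:1710.10510.

\bibitem{Gr} M.~I. Graev, \emph{Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948), 279--324.

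\bibitem{Ja} K. Jarosz, \emph{Into isomorphisms of spaces of continuous functions}, Proc. Amer. Math. Soc. 90 (1984), 373--377.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} M. Krupski and W. Marciszewski, \emph{A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$}, arXiv:1503.04229.

\bibitem{Ku} K. Kucharski, \emph{Function spaces on separable compact lines}, arXiv:2607.02713.

\bibitem{La71} R. Laver, \emph{On Fra\"iss\'e's order type conjecture}, Ann. of Math. (2) 93 (1971), 89--111.

\bibitem{La73} R. Laver, \emph{An order type decomposition theorem}, Ann. of Math. (2) 98 (1973), 96--119.

\bibitem{NW} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. 61 (1965), 697--720.

\bibitem{Ok} O.~G. Okunev, \emph{A method for constructing examples of $M$-equivalent spaces}, Topology Appl. 36 (1990), 157--171.

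\end{thebibliography}

\end{document}
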